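# An Oka principle for the Baum–Connes morphism twisted by a non-unitary representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho$ be a finite-dimensional representation of a locally compact group $G$. We compare the Baum–Connes morphism twisted by $\rho$, due to Gomez-Aparicio, with the ordinary one. The two always have the same kernel. Their targets are isomorphic, for all coefficients, under a condition on the image of $\rho$. The reduced twisted morphism is bijective for all almost connected groups, and with arbitrary coefficients for all hyperbolic groups.

**Contents.** Introduction. 1. Twisted crossed products. 2. The twisted Baum–Connes morphism. 3. Groups for which $\gamma_\rho$ acts trivially. 4. Almost connected groups.

## Introduction

Let $G$ be a locally compact group, $(\rho,V)$ a finite-dimensional representation of $G$, and $B$ a $G$-$C^*$-algebra. In [GA10], Gomez-Aparicio studies the Banach algebra $B\rtimes_r^\rho G$ obtained by completing $C_c(G,B)$ for the norm
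$$\|f\|_\rho=\|f_\rho\|,\qquad f_\rho=\int_G f(g)e_g\otimes\rho(g)\,dg\ \in\ C^*_r(G,B)\otimes\operatorname{End}(V).$$
Using $C^*(G,B)$ instead gives the maximal version $B\rtimes^\rho G$. She constructs morphisms
$$\mu^B_{\rho,r}:K_*^{\rm top}(G,B)\to K_*(B\rtimes^\rho_rG),\qquad \mu^B_\rho:K_*^{\rm top}(G,B)\to K_*(B\rtimes^\rho G).$$
For the trivial representation $\rho=1$, these are the usual assembly maps $\mu^B_r$ and $\mu^B$.

The main theorems of [GA10] say that the twisted morphisms are injective if $G$ has a $\gamma$-element in the sense of [Tu], and bijective if moreover $\gamma=1$. In [GA09] she proves that $\mu^{\mathbb C}_{\rho,r}$ is bijective under two other hypotheses. One is the bijectivity of Lafforgue's assembly maps for all unconditional completions. The other is:

**(U)** There is an unconditional completion $\mathcal B(G)\subset C^*_r(G)$ in which every matrix over $C_c(G)$ has the same spectral radius as in $C_r^*(G)$.

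This covers real reductive groups and hyperbolic groups. Combined with the recent decay estimates of Ma, Tiwari and Yu [MTY], it also covers cocompact lattices in linear semisimple Lie groups. Both papers of Gomez-Aparicio express the hope that the twisted and ordinary conjectures always hold together.

Our aim is to compare the two conjectures directly, without assuming either. We say that $(G,B,\rho)$ *satisfies* (O) if both natural maps
$$K_*(B\rtimes_r^\rho G)\longleftarrow K_*(B\rtimes_r^{\rho\oplus1}G)\longrightarrow K_*(C^*_r(G,B))\tag{O}$$
are bijective. They then identify $\mu^B_{\rho,r}$ with $\mu_r^B$. This is a form of Bost's Oka principle [Bos]; see [GJV, §6.4].

We write $\mathcal H$ for the class of closed subgroups of finite products of

- a-T-menable groups, and
- word-hyperbolic groups.

Let $S_\rho$ be the real Zariski closure of $\rho(G)$ divided by its connected solvable radical, and let $q_\rho:G\to S_\rho$ be the natural homomorphism. We prove two theorems.

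**Theorem 0.1.** *Let $G$, $B$ and $\rho$ be arbitrary.*

1. *We have $\ker\mu^B_{\rho,r}=\ker\mu_r^B$ and $\ker\mu^B_\rho=\ker\mu^B$.*
2. *If $q_\rho$ factors through a group in $\mathcal H$, then $(G,B,\rho)$ satisfies* (O). *If it factors through an a-T-menable group, the maximal analogue of* (O) *also holds.*

**Theorem 0.2.** *Suppose that $G/G_0\in\mathcal H$, where $G_0$ is the identity component, or that $G$ satisfies* (U). *Then $(G,\mathbb C,\rho)$ satisfies* (O) *for every $\rho$.*

Theorem 0.1(1) replaces the hypothesis of the injectivity theorem of [GA10] by a necessary and sufficient one. For example, no twist repairs the counterexample to injectivity in [OAI]. Part (2) applies to every group $G$, exact or not, whenever $\overline{q_\rho(G)}\in\mathcal H$. This is automatic if $\dim V\le2$, or if the non-compact simple factors of $S_\rho$ are of type $SO(n,1)$ or $SU(n,1)$.

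**Corollary 0.3.** *For every $\rho$, the morphism $\mu^B_{\rho,r}$ is bijective in the following cases:*

1. *$G\in\mathcal H$, for instance $G$ hyperbolic, and $B$ is arbitrary;*
2. *$G/G_0\in\mathcal H$, for instance $G$ almost connected, and $B=\mathbb C$;*
3. *$G$ is a linear algebraic group over a local field of characteristic zero, and $B=\mathbb C$.*

The first case allows arbitrary coefficients for infinite groups with property (T), for which $\gamma\neq1$. The second includes groups such as $SL_3(\mathbb R)\ltimes\mathbb R^3$, which have neither $\gamma=1$ nor rapid decay.

The proofs use Kasparov's element for $GL(V)$, pulled back to $G$, in place of a $\gamma$-element of $G$. For hyperbolic groups we use Lafforgue's homotopy [Laf12] and adapt an argument of Higson explained in [Laf10]. For almost connected groups we carry the orbit method of Chabert, Echterhoff and Nest [CEN] over to twisted crossed products.

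One would like (O) with no hypothesis at all. We neither prove nor disprove this. It would imply the Baum–Connes conjecture with coefficients for $SL_n(\mathbb Z)$ [GJV, §6.4.2]. Proposition 2.3 proves it, for every group, on a canonical direct summand containing the image of assembly.

## 1. Twisted crossed products

### 1.1. Definitions and first properties

Groups are second countable and $C^*$-algebras are separable. Representations are continuous, on non-zero Hermitian spaces. When $G$ is understood, we write
$$F^\sigma(B)=K_*(B\rtimes^\sigma_rG).$$
The maps in (O) come from the morphisms $i$ that extend the identity of $C_c(G,B)$. Let $\Omega(B)$ be the $K$-theory of the direct sum of their two mapping cones. Then (O) means that $\Omega(B)=0$.

The following lemma is due to Nica [Nic]; see also [Laf02, Lemme 1.7.2].

**Lemma 1.1.** *Let $\phi:D\to D'$ be a morphism of Banach algebras with dense image, and let $\mathfrak a\subset D$ be a dense subalgebra. If $\phi$ preserves the spectral radius of all matrices over $\mathfrak a$, then $\phi_*$ is bijective.*

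*Proof.* Let $x\in M_n(\mathfrak a^+)$ have invertible image. Choose $y\in M_n(\mathfrak a^+)$ such that $1-xy$ and $1-yx$ lie in $M_n(\mathfrak a)$ and have images of norm less than $1$. Their spectral radii over $D$ are then less than $1$, so $x$ is invertible.

Maps of spheres and discs into the invertibles can be approximated by piecewise affine maps with vertices in $M_n(\mathfrak a^+)$. Hence $GL_n(D^+)\to GL_n(D'^+)$ is a weak homotopy equivalence. ∎

**Lemma 1.2.**

1. *The triple $(G,B,\rho)$ satisfies* (O) *if and only if $(G,B,\rho^{ss})$ does, where $\rho^{ss}$ is the semisimplification.*
2. *If a compact normal subgroup $C$ acts trivially on $B$ and $V$, then $B\rtimes^\rho_r(G/C)$ is a direct summand of $B\rtimes_r^\rho G$, compatibly with the maps $i$.*

*Proof.* (1) For $f\in M_n(C_c(G,B))$, the element $f_\rho$ is block triangular with diagonal $f_{\rho^{ss}}$. The two therefore have the same spectral radius. Apply Lemma 1.1 for $\rho$ and for $\rho\oplus1$.

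(2) The summand is cut out by the central multiplier projection $\int_Ce_c\,dc$. ∎

### 1.2. Functoriality

We use two results of [GA10, §2]. Both also hold for maximal crossed products.

- **(D1)** Each $x\in KK_G(A,B)$ induces a map $x_*=\Sigma(j_{\sigma,r}(x)):F^\sigma(A)\to F^\sigma(B)$. This action extends that of equivariant morphisms and respects Kasparov products.
- **(D2)** The maps $x_*$ commute with $i_*$ and with assembly. The maps $i_*$ carry assembly maps to assembly maps.

In particular, (O) is invariant under $KK_G$-equivalence.

**Lemma 1.3.** *Let $0\to I\to B\to B/I\to0$ be an equivariant extension that stays exact under $C^*_r(G,\cdot)$. Then it stays exact under $\rtimes^\sigma_rG$, and $\Omega$ has a six-term exact sequence.*

*Proof.* Let $(u_n)$ be a positive contractive approximate unit of $I$. For $f\in C_c(G,B)$ we have $u_nf\in C_c(G,I)$. Also $u_nj\to j$ for every $j$ in the ideal $J=C^*_r(G,I)\otimes\operatorname{End}(V_\sigma)$. Hence
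$$\|f\bmod I\|_\sigma=\operatorname{dist}(f_\sigma,J)=\lim_n\|f-u_nf\|_\sigma.$$
Thus $(B\rtimes^\sigma_rG)/(I\rtimes^\sigma_rG)\to(B/I)\rtimes_r^\sigma G$ is isometric. Its image is dense, so it is an isomorphism. ∎

The lemma applies to mapping cone extensions for every $G$, and to all extensions if $G$ is exact. The functor $\Omega$ also commutes with suspension and with closures of increasing unions of ideals. So the algebras satisfying (O) form a localising subcategory of $KK_G$.

**Lemma 1.4.** *Let $G$ be exact, and let $B$ be a $C_0(\mathbb R^m)$-algebra with a $C_0(\mathbb R^m)$-linear action. If every fibre satisfies* (O), *then so does $B$.*

*Proof.* Projecting to the first coordinate and arguing by induction, we may assume $m=1$. For an interval $J$, let $B_J$ be the corresponding subquotient. Since $\Omega$ vanishes on fibres, Lemma 1.3 shows that restriction gives
$$\Omega(B_{[a,b]})\cong\Omega(B_{[a,c]})\oplus\Omega(B_{[c,b]})\qquad(a<c<b).$$
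A non-zero class would therefore stay non-zero on nested closed intervals $J_n$ shrinking to a point $t$. But by Lemma 1.3, the twisted crossed products of $B_t$ are the inductive limits of those of the $B_{J_n}$. Thus $\varinjlim\Omega(B_{J_n})=\Omega(B_t)=0$, a contradiction.

So $\Omega$ vanishes on every $B_{[a,b]}$, hence on every ideal $B_{(a,b)}$, hence on $B$. ∎

### 1.3. Change of group

**Lemma 1.5.** *Let $H\subset G$ be closed, and let $A$ be an $H$-$C^*$-algebra. Then $(G,\operatorname{Ind}_H^GA,\rho)$ satisfies* (O) *if and only if $(H,A,\rho|_H)$ does.*

*Proof.* By Green's theorem [Gre], in its reduced form [Kas, §3], a completion of $E_c=C_c(G,A)$ is an imprimitivity bimodule between $C^*_r(G,\operatorname{Ind}A)$ and $C_r^*(H,A)$. Let $\mathcal L$ be the linking algebra, with dense subalgebra
$$\mathcal L_c=\begin{pmatrix}C_c(G,\operatorname{Ind}A)&E_c\\ \overline{E_c}&C_c(H,A)\end{pmatrix}.$$

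Given $\sigma$, map $\mathcal L_c$ to $\mathcal L\otimes\operatorname{End}(V_\sigma)$ as follows. Multiply a function of $g$ by $\sigma(g)^{-1}$ in the lower left entry, and by $\sigma(g)$ in the other three. This map is multiplicative. Indeed, Green's two actions and two inner products are convolution integrals, and for $t,g\in G$ and $h\in H$ the required identities are
$$\sigma(t)\sigma(t^{-1}g)=\sigma(g)=\sigma(gh)\sigma(h^{-1}),$$
$$\sigma(g)^{-1}\sigma(gh)=\sigma(h),\qquad \sigma(gh)\sigma(t^{-1}gh)^{-1}=\sigma(t).$$

The closure $\mathcal L^\sigma$ of the image has diagonal corners $\operatorname{Ind}A\rtimes_r^\sigma G$ and $A\rtimes^\sigma_rH$. The ranges of Green's actions and inner products span dense subspaces for the inductive limit topologies. Since $\sigma$ is locally bounded, these subspaces are dense for the twisted norms too. Thus $\mathcal L^\sigma$ is non-degenerate and both corners are full.

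The inclusion of a full corner in a non-degenerate Banach algebra is an isomorphism in $K$-theory (Lafforgue; see [Par, §5]). These inclusions commute with the maps $i$, which proves the lemma. ∎

Let $N\subset G$ be closed and normal, and put $Q=G/N$. Right translation makes
$$B'=C^*_r(G,C_0(Q,B))$$
a $Q$-algebra. It is Morita equivalent to $C^*_r(N,B)$, and the action of $Q$ on its spectrum is the natural one; see [Ech94]. We need this only for amenable $N$.

**Lemma 1.6.** *If $\rho$ is trivial on $N$, then $(G,B,\rho)$ satisfies* (O) *if and only if $(Q,B',\rho)$ does.*

*Proof.* Embed $G$ in $G\times Q$ as the graph of the quotient map. The algebra induced from $B$ is $C_0(Q,B)$. For every representation $\sigma$ of $Q$,
$$C_0(Q,B)\rtimes^\sigma_r(G\times Q)=B'\rtimes_r^\sigma Q.$$
Apply Lemma 1.5. ∎

## 2. The twisted Baum–Connes morphism

### 2.1. The element $\gamma_\rho$

We recall results of Kasparov [Kas, §5] and of Meyer and Nest [MN, §§4, 5, 8, 9].

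**(K)** Let $L$ be almost connected, with maximal compact subgroup $K$, and put $A_L=C_0(T(L/K))$. There are elements $d\in KK_L(A_L,\mathbb C)$ and $\eta\in KK_L(\mathbb C,A_L)$ with $d\otimes_{\mathbb C}\eta=1$. The idempotent $\gamma_L=\eta\otimes_{A_L}d$ restricts to $1$ on compact subgroups. If a homomorphism $\phi:L\to L'$ of almost connected groups has amenable kernel and closed image, then $\phi^*\gamma_{L'}=\gamma_L$. In particular, $\gamma_L=1$ for amenable $L$.

**(MN)** For every $G$, the source $P_G$ of the Dirac morphism has the following properties.

- There is a natural isomorphism $K_*^{\rm top}(G,B)\cong K_*(C^*_r(G,P_G\otimes B))$.
- An element of $KK_G(\mathbb C,\mathbb C)$ that restricts to $1$ on compact subgroups acts invertibly on $P_G$.
- Every $\gamma$-element factors through $P_G$.
- If $G$ is totally disconnected, then $P_G$ lies in the localising subcategory generated by the algebras $C_0(G/U)$, with $U$ a compact open subgroup.

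We define
$$\gamma_\rho=\rho^*\gamma_{GL(V)}\in KK_G(\mathbb C,\mathbb C).$$
The Zariski closure of $\rho(G)$ has finitely many components. Applying (K) to its maps to $GL(V)$ and to $S_\rho$ gives
$$\gamma_\rho=q_\rho^*\gamma_{S_\rho}.\tag{2.1}$$

**Lemma 2.1.** *Let $\psi:G\to L$ be a homomorphism to an almost connected group. Then $\psi^*\gamma_L$ acts as the identity on $K_*^{\rm top}(G,B)$. If $G$ has a $\gamma$-element $\gamma_G$, then $\gamma_G\cdot\psi^*\gamma_L=\gamma_G$.*

*Proof.* The element $\psi^*\gamma_L$ restricts to $1$ on compact subgroups. Its action on $P_G$ is therefore invertible and idempotent, so it is the identity. Both assertions now follow from (MN). ∎

### 2.2. Coefficients over the space of Hermitian forms

Identify $X=GL(V)/U(V)$ with the positive definite matrices. The group $G$ acts by $g\cdot x=\rho(g)x\rho(g)^*$. The next proposition takes the place of the theorem on proper coefficients in [GA10, §3.1]. Here the action need not be proper.

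**Proposition 2.2.** *Every $G$-$C_0(X)$-algebra $B$ satisfies* (O) *and its maximal analogue.*

*Proof.* The formula
$$c_g(x)=x^{-1/2}\rho(g)(g^{-1}\cdot x)^{1/2}$$
defines a unitary cocycle in $M(B\otimes\operatorname{End}V)$ that commutes with $B$. Let $\alpha$ be the action on $B$, and put $f_c=\int f(g)c_ge_g\,dg$.

The map $f\mapsto f_c$ is isometric for the untwisted norm, reduced or maximal. To see this, write it as a composite of two maps. The first is induced by the inclusion
$$(B,\alpha)\subset(B\otimes\operatorname{End}V,\ \operatorname{Ad}c\circ\alpha),$$
which has an equivariant conditional expectation, given by the normalised trace. The second is the isomorphism given by exterior equivalence.

Exhaust $X$ by relatively compact open sets $U_n$. Let $\mathfrak a_n$ be the subalgebra spanned by $C_c(U_n)\,C_c(G,B)\,C_c(U_n)$. For $f\in\mathfrak a_n$ we have
$$f_c=x^{-1/2}f_\rho\,x^{1/2}.$$
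The functions $x^{\pm1/2}$ are bounded on $U_n$. So the norms associated with $1$, $\rho$ and $\rho\oplus1$ are equivalent on $\mathfrak a_n$, and they define the same completion $D_n$.

The union of the $D_n$ is dense in each of the three crossed products. All three $K$-groups are therefore identified with $\varinjlim K_*(D_n)$, compatibly with $i$. ∎

### 2.3. Comparison with the ordinary morphism

**Proposition 2.3.** *For all $G$, $B$ and $\rho$, the maps $i$ induce isomorphisms*
$$\gamma_\rho F^\rho(B)\cong\gamma_\rho F^{\rho\oplus1}(B)\cong\gamma_\rho F^1(B).$$
*The three assembly maps take values in these summands and correspond to one another. Consequently*
$$\ker\mu^B_{\rho,r}=\ker\mu^B_r,\qquad \operatorname{coker}\mu^B_{\rho,r}\cong\gamma_\rho\operatorname{coker}\mu^B_r\ \oplus\ (1-\gamma_\rho)F^\rho(B).$$
*The same holds for maximal crossed products.*

*Proof.* Let $A=C_0(TX)$. By (K) and (D1), $\eta_*$ restricts to an isomorphism $\gamma_\rho F^\sigma(B)\to F^\sigma(B\otimes A)$ for every $\sigma$. By (D2), it commutes with $i_*$. The first assertion follows from Proposition 2.2, applied to $B\otimes A$. The second follows from Lemma 2.1 and (D2). ∎

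This proves Theorem 0.1(1). It also gives the criterion used in the rest of the paper.

**Corollary 2.4.** *If $\gamma_\rho$ acts as the identity on $F^\sigma(B)$ for $\sigma=1$, $\rho$ and $\rho\oplus1$, then $(G,B,\rho)$ satisfies* (O). *The maximal analogue also holds.*

By Lemma 2.1, the hypothesis $\gamma_G=1$ of [GA10] forces $\gamma_\rho=1$ for every $\rho$. It is therefore a special case of this criterion.

## 3. Groups for which $\gamma_\rho$ acts trivially

### 3.1. The class $\mathcal H$

An a-T-menable group has a $\gamma$-element equal to $1$ [HK], and a hyperbolic group has a $\gamma$-element [KS]. Exterior products and restriction then give a $\gamma$-element $\gamma_Q$ for every $Q\in\mathcal H$.

**Proposition 3.1.** *Let $q:G\to Q$ be a homomorphism with $Q\in\mathcal H$. Then $q^*\gamma_Q$ acts as the identity on $F^\sigma(B)$, for every $G$-algebra $B$ and every representation $\sigma$ of $G$.*

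We first show that this implies the rest of Theorem 0.1.

*Proof of Theorem 0.1(2).* Write $q_\rho=\psi\circ q$, with $q:G\to Q$ and $\psi:Q\to S_\rho$. By (2.1) and Lemma 2.1,
$$q^*\gamma_Q\cdot\gamma_\rho=q^*\gamma_Q.$$
Proposition 3.1 then shows that $\gamma_\rho$ acts as the identity on every $F^\sigma(B)$. If $Q$ is a-T-menable, the equation gives $\gamma_\rho=1$. Corollary 2.4 applies in both cases. ∎

Since $q^*\gamma_Q$ is the product of the elements pulled back from the factors, it suffices to prove Proposition 3.1 for hyperbolic $Q$. Let $\ell$ denote the word length of $Q$, and also its pull-back to $G$.

Lafforgue [Laf12, §1] proves the following. For every $s>0$ there is a homotopy $(E,\pi,T)$ from a unitary cycle representing $1-\gamma_Q$ to the zero cycle. Here $E$ is a graded Hilbert $C[0,1]$-module, the operators $T^2-1$ and $[\pi(g),T]$ are compact, and the representation $\pi$ satisfies
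$$\|\pi(g)\|\le Ce^{s\ell(g)}$$
for some constant $C$ depending on $s$.

Pull $\pi$ back to $G$. For $f\in C_c(G,B)$, put
$$\Pi(f)=\int_G\pi(g)\otimes f(g)e_g\otimes\sigma(g)\,dg.$$
This operator acts on $E\otimes C^*_r(G,B)\otimes\operatorname{End}(V_\sigma)$. The next lemma is Higson's estimate [Laf10, §2], in the form we need.

**Lemma 3.2.** *There is a constant $m$, depending only on $Q$, with the following property. If $r\geq1$ is an integer and $f\in M_n(C_c(G,B))$ is supported in $\{\ell\le r\}$, then*
$$\|\Pi(f)\|\le\sqrt m\,C^2e^{9sr}\|f\|_\sigma.$$

*Proof.* Give $Q$ the right-invariant word metric. Following [Roe], cut it into the annuli $\{kr\le\ell<(k+1)r\}$. For $k\ge1$, subdivide the $k$-th annulus according to where a chosen geodesic from the identity crosses the sphere of radius $(k-1)r$. The pieces have diameter at most $4r$.

Two points of the $k$-th annulus at distance at most $2r$ have Gromov product at least $(k-1)r$. Their crossing points are therefore a bounded distance apart. Hence a ball of radius $r$ meets at most $m$ pieces, with $m$ independent of $r$. Pull this partition back to $G$.

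Evaluate at a point of $[0,1]$, and use a faithful regular representation on vector-valued $L^2$-functions on $G$. For each non-empty piece $U$, choose $t_U\in U$, and let $W_U$ be multiplication by $t\mapsto\pi(tt_U^{-1})$. Since
$$\pi(tt_U^{-1})\,\pi(g^{-1}tt_U^{-1})^{-1}=\pi(g),$$
we have
$$\Pi(f)1_U=W_U(1\otimes f_\sigma)W_U^{-1}1_U.$$
On $U$, the norm of $W_U^{-1}$ is at most $Ce^{4sr}$. On the $r$-neighbourhood of $U$, the norm of $W_U$ is at most $Ce^{5sr}$. Thus $\|\Pi(f)1_U\|\le C^2e^{9sr}\|f\|_\sigma$.

Each point lies in at most $m$ of these neighbourhoods. So
$$\|\Pi(f)\xi\|^2\le m\sum_U\|\Pi(f)1_U\xi\|^2,$$
and the estimate follows. ∎

*Proof of Proposition 3.1.* Put $D=B\rtimes_r^\sigma G$. After suspending $B$ if necessary, it is enough to consider $x\in K_0(D)$.

Let $\chi$ be the characteristic function of $\{\operatorname{Re}z>1/2\}$. By density, we can write
$$x=[\chi(a)]-[p_0],$$
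where $p_0$ is a scalar idempotent, $a\in p_0+M_n(C_c(G,B))$, and $b=a^2-a$ satisfies $\|b\|_\sigma<1/8$. Choose an integer $r\ge1$ such that $b$ is supported in $\{\ell\le r\}$. Then choose $s$ with $e^{9sr}<2$, and take Lafforgue's homotopy for this $s$.

Let $D'$ be the completion of $C_c(G,B)$ for the norm $\max(\|f\|_\sigma,\|\Pi(f)\|)$. Applying Lemma 3.2 to the powers of $b$ shows that its spectral radius over $D'$ is at most $e^{9sr}\|b\|_\sigma<1/4$. So $\chi(a)$ is defined over $D'^+$, and $x$ lifts to $K_0(D')$.

The closures of $\overline E\odot D$ and $E\odot D$, for the Hilbert module norms, form a Banach $D[0,1]$-pair. The algebra $D'$ acts on it through $\Pi$. Since $Q$ is discrete, for $f\in C_c(G,B)$ the operators
$$[\Pi(f),T\otimes1]\quad\text{and}\quad\Pi(f)\big((T^2-1)\otimes1\big)$$
lie in $\mathcal K(E)\odot D$. They are therefore compact.

We thus obtain a homotopy in $KK^{\rm ban}(D',D)$. One end is zero. The other is the pull-back of $j_{\sigma,r}(1_B\otimes q^*(1-\gamma_Q))$. Applying it to the lift of $x$ gives $(1-q^*\gamma_Q)x=0$. ∎

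### 3.2. Unconditional completions

The next proposition proves Theorem 0.2 under hypothesis (U).

**Proposition 3.3.** *If $G$ satisfies* (U), *then $(G,\mathbb C,\rho)$ satisfies* (O) *for every $\rho$.*

*Proof.* Let $\mathcal B^\sigma(G)$ be the unconditional completion with norm
$$f\longmapsto\big\|\,g\mapsto|f(g)|\,\|\sigma(g)\|\,\big\|_{\mathcal B(G)}.$$
By [GA09, §2], the map $\mathcal B^\sigma(G)\to\mathbb C\rtimes_r^\sigma G$ preserves spectral radii of matrices over $C_c(G)$. It also intertwines Lafforgue's descent with $j_{\sigma,r}$. By Lemma 1.1, it is an isomorphism in $K$-theory.

Lafforgue [Laf02, §3] shows that there is a length $\ell$ on $GL(V)$ such that $\gamma_{GL(V)}=1$ in $KK^{\rm ban}_{GL(V),s\ell}(\mathbb C,\mathbb C)$ for all $s>0$. Pulling back gives the same statement for $\gamma_\rho$ and the length $\ell\circ\rho$.

An element with this property acts as the identity on the $K$-theory of every unconditional completion [Laf02, §1.5]. So $\gamma_\rho$ acts as the identity on $F^\sigma(\mathbb C)$, and Corollary 2.4 applies. ∎

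**Remark 3.4.** Rapid decay implies (U), and so does the subexponential decay studied in [MTY]. Take $\|f\|_{\mathcal B}=\|\lambda(|f|)\|$. For every matrix $f$ over $C_c(G)$,
$$\|f^k\|_{\mathcal B}\le e^{o(k)}\|f^k\|_{L^2}\le e^{o(k)}\|\lambda(f)^{k-1}\|\,\|f\|_{L^2}.$$

## 4. Almost connected groups

Let $\mathcal K$ denote the compact operators on a non-zero separable Hilbert space, possibly finite-dimensional. The main step is the following.

**Proposition 4.1.** *Let $G$ be a Lie group with amenable component group. For every action of $G$ on $\mathcal K$ and every $\rho$, the triple $(G,\mathcal K,\rho)$ satisfies* (O).

### 4.1. Reduction to Lie groups

**Lemma 4.2.** *Suppose that $Q=G/G_0\in\mathcal H$. Assume that $(G_U,B,\rho)$ satisfies* (O) *for the preimage $G_U$ of every compact open subgroup $U\subset Q$. Then $(G,B,\rho)$ satisfies* (O).

*Proof.* The $Q$-algebras $A$ for which $(G,B\otimes A,\rho)$ satisfies (O) form a localising subcategory. By Lemma 1.5, it contains each $C_0(Q/U)$. By (MN), it therefore contains $P_Q$.

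The element $\gamma_Q$ factors through $P_Q$, and it acts as the identity on $F^\sigma(B)$ by Proposition 3.1. Thus the maps $i_*$ for $B$ are retracts of those for $B\otimes P_Q$. Hence they are bijective. ∎

Before proving Proposition 4.1, we deduce the remaining results of the introduction from it.

*Proof of Theorem 0.2.* It remains to treat the case $G/G_0\in\mathcal H$. By Lemma 4.2, we may assume that $G$ is almost connected. By the Gleason–Yamabe theorem, there are decreasing compact normal subgroups $C_n$, with trivial intersection, such that each $G/C_n$ is a Lie group with finitely many components.

Since $GL(V)$ has no small subgroups, $\rho(C_n)=1$ for large $n$. By Lemma 1.2(2), each of the three algebras in (O) is the closure of the increasing union of the corresponding algebras for the $G/C_n$. Apply Proposition 4.1 and the continuity of $K$-theory. ∎

*Proof of Corollary 0.3.* Groups in $\mathcal H$ satisfy the Baum–Connes conjecture with coefficients, because their $\gamma$-elements act as the identity [Tu]. Chabert, Echterhoff and Nest [CEN] prove that $\mu^{\mathbb C}_r$ is bijective whenever $G/G_0$ satisfies the conjecture with coefficients. Cases (1) and (2) now follow from Theorems 0.1 and 0.2.

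They also prove that $\mu_r^{\mathbb C}$ is bijective in case (3). The archimedean case is contained in (2), so let $G=\mathbf G(k)$ with $k$ non-archimedean. Then $\ker\rho$ is open.

Let $\mathbf R$ be the radical of $\mathbf G$, and let $\widetilde{\mathbf S}$ be the simply connected cover of a semisimple Levi subgroup. The group $\mathbf R(k)$ and the image of $\widetilde{\mathbf S}(k)$ generate a subgroup of finite index in $G$. Each simple factor of $\widetilde{\mathbf S}(k)$ is either compact or abstractly simple modulo its finite centre. So the image of $\widetilde{\mathbf S}(k)$ under $\rho$ is finite.

Hence $\rho(G)$ is virtually solvable and $S_\rho$ is finite. Theorem 0.1(2) applies. ∎

### 4.2. The orbit method

*Proof of Proposition 4.1.* As in [CEN], we argue by induction on $\dim G$. By Lemmas 4.2 and 1.2(1), we may assume that $G$ has finitely many components and that $\rho$ is semisimple.

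The action on $\mathcal K$ is implemented by a unitary representation of a central extension
$$1\to\mathbb T\to\widetilde G\to G\to1.$$
So $\mathcal K$ is $KK_{\widetilde G}$-equivalent to $\mathbb C$. By Lemma 1.2(2), it suffices to prove (O) for $(\widetilde G,\mathbb C,\rho)$.

**Step 1: the reductive case.** Suppose that $\mathfrak g$ is reductive; this includes $\dim G=0$. The Lie algebra of $\widetilde G$ is then the product of a semisimple algebra and a nilpotent one. A connected Lie group with such a Lie algebra has rapid decay [CPS, Theorem 0.1]. Splitting functions along the finitely many components gives rapid decay for $\widetilde G$. Proposition 3.3 and Remark 3.4 give (O).

From now on, assume that $[\mathfrak g,\mathfrak r]\ne0$, where $\mathfrak r$ is the radical of $\mathfrak g$. This ideal is nilpotent, and it acts by zero in every semisimple representation. Let $N\subset\widetilde G$ be the preimage of the closure of its analytic subgroup. Then $N$ is closed, connected, normal and nilpotent. Moreover,
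$$\rho(N)=1,\qquad\dim(\widetilde G/N)<\dim G.\tag{4.1}$$

**Step 2: passage to an algebraic action.** Let $G'\subset\widetilde G$ be the preimage of $\overline{[G_0,G_0]}$. It is connected and contains $N$. The group $L=\widetilde G/G'$ is amenable and has finitely many components.

Let $K\subset L$ be a maximal compact subgroup, and let $M\subset\widetilde G$ be its preimage. Let $\mathfrak p$ be the tangent space of $L/K$ at the origin. By (K), the algebra $\mathbb C$ is $KK_{\widetilde G}$-equivalent to
$$C_0(T(L/K))=\operatorname{Ind}_M^{\widetilde G}C_0(\mathfrak p).$$
By Lemma 1.5, it suffices to prove (O) for $(M,C_0(\mathfrak p),\rho)$.

Consider the linear action $\alpha$ of $M$ on $W=\mathfrak p\oplus\mathfrak n^*$. We claim that $\alpha(M)$ is an open subgroup of finite index in a real algebraic group. We use two theorems of Chevalley: the derived algebra of a linear Lie algebra is algebraic, and so is every compact linear group.

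The group $G'$ is the closure of $\mathbb T\cdot[\widetilde G_0,\widetilde G_0]$, and it acts trivially on $\mathfrak p$. By the first theorem, $\alpha(G')$ is the identity component of $\mathbf A(\mathbb R)$, where $\mathbf A$ is its Zariski closure.

Now $\alpha(M)$ normalises $\mathbf A$, and $M/G'$ is compact. By the second theorem, the image of $M$ in the normaliser of $\mathbf A$ modulo $\mathbf A$ is algebraic. Its preimage $\mathbf M$ satisfies $\mathbf M(\mathbb R)=\alpha(M)\mathbf A(\mathbb R)$. This proves the claim.

**Step 3: reduction to one orbit.** Put $Q=M/N$. This group is almost connected, hence exact [KW]. By Lemma 1.6, we must prove (O) for $(Q,B',\rho)$, where $B'$ is Morita equivalent to $C_0(\mathfrak p)\otimes C^*(N)$.

By the theorems of Kirillov and Brown [Bro], $B'$ is liminal, and its spectrum is equivariantly homeomorphic to $Y/N$. Here $Y\subset W$ is the closed $M$-invariant set of pairs $(v,\xi)$ with $\xi$ integral on the fundamental group of $N$. Each locally closed $M$-invariant set $Z\subset Y$ defines a $Q$-equivariant subquotient $B'_Z$.

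Rosenlicht's theorem [Ros] says that an algebraic action has a geometric quotient on a dense open set. By Noetherian induction, there are therefore invariant Zariski-closed sets
$$W=W_0\supset W_1\supset\dots\supset W_k=\varnothing$$
and invariant continuous maps $W_j\smallsetminus W_{j+1}\to\mathbb R^{m_j}$ whose non-empty fibres are the real points of single $\mathbf M$-orbits. By [BHC, §2] and Step 2, each fibre is a finite union of $M$-orbits, each open and closed in the fibre.

Put $Z_j=Y\cap(W_j\smallsetminus W_{j+1})$. By the Dauns–Hofmann theorem, $B'_{Z_j}$ is a $C_0(\mathbb R^{m_j})$-algebra with a $C_0(\mathbb R^{m_j})$-linear action. Its fibres are finite direct sums of algebras $B'_{M\cdot y}$. By Lemmas 1.3 and 1.4, it suffices to prove (O) for each $(Q,B'_{M\cdot y},\rho)$.

**Step 4: the stabiliser.** The orbit $M\cdot y$ is locally closed, so it is homeomorphic to $M/M_y$. Orbits of the unipotent group $\alpha(N)$ are closed, so $M_yN$ is closed in $M$. The spectrum of $B'_{M\cdot y}$ is therefore $Q/H$, where
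$$H=M_yN/N.$$

A $Q$-algebra whose spectrum maps continuously and equivariantly to $Q/H$ is induced from its fibre over the base point [Ech90]. Here that fibre is liminal with one-point spectrum. Hence
$$B'_{M\cdot y}\cong\operatorname{Ind}_H^Q\mathcal K.$$
By Lemma 1.5, it remains to prove (O) for $(H,\mathcal K,\rho)$. By (4.1), $\dim H<\dim G$. So we only need to check that $\pi_0(H)$ is amenable.

Let $R=\ker\alpha$. The group $\pi_0(R)$ is discrete and normal in $M/R_0$, which has finitely many components. It is therefore virtually abelian. By Step 2, $M_y/R$ is open of finite index in a real algebraic group, so $\pi_0(M_y/R)$ is finite.

It follows that $\pi_0(M_y)$ is amenable, and so is its quotient $\pi_0(H)$. The induction hypothesis applies to $H$, which completes the proof. ∎
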